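# ASEP with a general initial condition and an arbitrary moving wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the asymmetric simple exclusion process (ASEP) on $\mathbb Z$, with any asymmetry $q\in[0,1)$, behind a deterministic moving wall. We prove an exact multi-point identity whose one-point case at $q=0$ is Gernholt's formula for TASEP. We also prove a pathwise variational formula with a polylogarithmic error.

We then approximate the large-time distributions by a barrier problem for a single Airy sheet on a growing domain. For one particle in the bulk of TASEP, this holds for all walls and initial conditions, with no regularity, convergence or growth hypothesis. For ASEP and for joint space-time distributions, it holds under one additional condition on the location of the contacts. The known product and interpolation laws thus extend to ASEP. A contact that is flatter than quadratic produces a deterministic delay of order $T^{1/3}(\log T)^{2/3}$ and no fluctuations on the scale $T^{1/3}$.

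## 1 Introduction

In ASEP, particles on $\mathbb Z$ perform nearest-neighbour random walks, and jumps onto occupied sites are cancelled. The ratio of the left to the right jump rate is $q\in[0,1)$, and $q=0$ gives TASEP. We place a non-decreasing wall $f$ ahead of the particles and forbid jumps past it.

Borodin, Bufetov and Ferrari [BBF24] studied this model for TASEP with step initial condition. They found the limit law of a tagged particle when the wall matters in one time window. Ferrari and Gernholt [FG24] treated finitely many windows. Gernholt [Ger24, Theorem 2.1] allowed arbitrary initial positions $x_1^0>x_2^0>\cdots$ and proved
$$\mathbb P(x_n^f(T)>s)=\mathbb P\big(x_n(t)>s-f(T-t)\ \forall t\le T,\ \ x_{n-j}(T)>s-x^0_{j+1}\ \forall\, 0\le j<n\big),\tag{1.1}$$
where $x$ is a step TASEP without wall. From (1.1) she derived product and interpolation formulas in terms of the Airy$_2$ process. A half-space analogue is studied in [FG26].

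These full-space results concern one particle and $q=0$. Their explicit limits require finitely many contact times, locally uniform convergence of the rescaled wall, and quadratic separation near each contact. For ASEP without a wall, convergence to the Airy sheet and to the KPZ fixed point is due to Aggarwal, Corwin and Hegde [ACH24a, ACH24b]. We know of no earlier fluctuation theorem for ASEP with a moving wall.

**New results on ASEP with a wall.** Theorem 2.1 extends (1.1) to all $q$ and to the law of the whole configuration. Theorem 2.3 expresses the process pathwise through step processes without wall.

Theorem 2.6 is the asymptotic result. It covers all three situations of [Ger24] with one formula, and it allows contact along whole intervals. Corollary 3.1 gives joint limit laws for every $q$, with quadratic growth weakened to growth of order $(\log|\tau|)^{2/3}$. Corollary 3.3 describes flat contacts, which lie outside the earlier results even for step TASEP.

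**Key techniques and related work.** Our duality function is of a known type, see [BCS14, BC20]. The observation here is that it vanishes at the wall, so blocking is dual to killing. For general initial data without a wall, Bufetov and Dordzhiev [BD26] recently found a distributional duality based on a $q$-deformed maximum.

Theorem 2.3 is an approximate version of Seppäläinen's envelope property [Sep98]. We prove it by merging step processes along a binary tree. Each merge compares labels of second class particles with a blocking measure, an idea of Balázs and Seppäläinen [BS09].

The asymptotic analysis uses slow decorrelation [CFP12] and the decoupling scheme of [FN15, Nej18]. Since ASEP has no backwards paths, we replace them by a comparison argument. The upper tail estimates must be precise enough to be summed over $T^{1/3}$ directions. We obtain them from [BO17] and [EK06].

**Outline.** Section 2 states the theorems and Section 3 their consequences. Sections 4 and 5 prove the finite-time and the large-time results. Section 6 contains the auxiliary lemmas, and Appendix A the one-point estimates.

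## 2 Main results

Fix $q\in[0,1)$. Particles jump right at rate $R=1/(1-q)$ and left at rate $qR$. A *wall* is a non-decreasing right-continuous function $f:[0,\infty)\to\mathbb Z$. A real-valued wall can be replaced by its integer part. At time $t$, jumps from $x$ to $x+1$ with $x\ge f(t)$ are suppressed.

The particles start at $f(0)\ge x_1^0>x_2^0>\cdots$, and $x_n^f(t)$ is the position of particle $n$. We use the height function
$$h^f_t(x)=h^f(x,t)=\#\{n: x_n^f(t)>x\}.$$
Thus $x_n^f(t)>x$ if and only if $h^f(x,t)\ge n$.

### 2.1 Finite-time identity

For integers $\mathbf s=(s_1>\dots>s_n)$, and with the convention $0^0=1$, set
$$D(h;\mathbf s)=\prod_{i=1}^n\big(1-q^{(h(s_i)-i+1)_+}\big).$$

**Theorem 2.1.** *Let $\mathbf y(t)=(y_1(t)>\dots>y_n(t))$ be an $n$-particle ASEP without wall, started from $\mathbf s$, with rate $R$ to the left and $qR$ to the right. For every wall, every initial condition and every $T\ge0$,*
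$$\mathbb E\,D(h_T^f;\mathbf s)=\mathbb E\Big[D(h_0^f;\mathbf y(T))\,\mathbf 1\{y_1(t)<f(T-t)\ \forall t\in[0,T]\}\Big].\tag{2.1}$$

**Remark 2.2.** For $q=0$, (2.1) reads
$$\mathbb P(x_i^f(T)>s_i\ \forall i\le n)=\mathbb P\big(y_1(t)<f(T-t)\ \forall t\le T,\ y_i(T)<x_i^0\ \forall i\le n\big).$$
Taking $s_i=s+n-i$ and $y_i=s-x_{n+1-i}$ gives (1.1).

For every $q$, the quantity $D(h^f_T;\mathbf s)$ is non-zero exactly when $x_i^f(T)>s_i$ for all $i\le n$. Hence $D$ is an invertible triangular matrix on the configurations in any interval $(s,f(T)]$. So (2.1), over all $n$ and $\mathbf s$, determines the law of the configuration at time $T$.

### 2.2 A pathwise variational formula

We use the basic coupling. Each bond $(x,x+1)$, called bond $x$, carries a right Poisson clock of rate $R$ and a left one of rate $qR$, both defined for all real times.

For $p=(y,r)$ and $z=(x,t)$ with $r\le t$, start an ASEP without wall at time $r$ with exactly the sites $\le y$ occupied. Let $H(p;z)$ be its number of particles to the right of $x$ at time $t$.

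The *sources* and their *offsets* are:

- the points $p=(x^0_{j+1},0)$, $j\in\mathbb N_0$, with $b(p)=j$;
- the points $p=(f(r),r)$, $r\in\mathbb N_0$, with $b(p)=0$.

Let $V(z)$ be the minimum of $b(p)+H(p;z)$ over the sources that are not later than $z$.

**Theorem 2.3.** *There is $C=C(q)$ such that the following holds for every wall and initial condition. Let $N\in\mathbb N$, $T\ge0$ and $M=N+T+2$. With probability at least $1-M^{-10}$,*
$$\min(V(z),N)-C\log^2M\le h^f(z)\le V(z)\qquad\text{for all }z\in\mathbb Z\times[0,T].$$

### 2.3 Large-time asymptotics

A vector $v=(x,t)$ with $t>0$ has *duration* $t$ and *density* $\rho(v)=\frac12(1-x/t)$. If $\rho=\rho(v)\in(0,1)$, put
$$\ell(v)=\rho^2t,\qquad \sigma(v)=(\rho(1-\rho))^{2/3}t^{1/3},\qquad w(v)=2(\rho(1-\rho))^{1/3}t^{2/3}.$$
These are the law of large numbers, the fluctuation scale and the correlation length of the step process. For $|x|\ge t\ge0$, put $\ell(v)=(-x)_+$.

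Let $\mathcal S$ be the Airy sheet and $\mathcal A(\xi,\zeta)=\mathcal S(\xi,\zeta)+(\xi-\zeta)^2$. The field $\mathcal A$ is continuous and stationary in both variables, and each $\mathcal A(\cdot,\zeta)$ is an Airy$_2$ process $\mathcal A_2$ [DOV22].

Fix $\delta,K>0$ and $m\in\mathbb N$. Let $T\to\infty$ along a sequence. The wall and the initial condition may depend on $T$ in any way. For $a=1,\dots,m$, we observe particle $n_a$ at the point $z_a=(s_a,T_a)$, with $s_a\in\mathbb Z$. We write $n=n_1$ and $z=z_1=(s,T)$, and suppose
$$\delta T\le n\le T/\delta,\qquad T_a\le T,\qquad |n_a-n|+|z_a-z|\le KT^{2/3}.$$

For a source $p$ not later than $z$, let $t_p$ and $\rho_p$ be the duration and density of $z-p$. Put $\Gamma(p)=b(p)+\ell(z-p)-n$, and call $p$ *active* if $\Gamma(p)<\delta T$.

**Assumption 2.4 (bulk).** Every active source satisfies $t_p\ge\delta T$ and $\rho_p\in[\delta,1-\delta]$.

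Define
$$t_*(\rho)=\min(T,n/\rho^2),\qquad \tau(\rho)=\int_0^\rho\Big(\frac{t_*(r)}{r(1-r)}\Big)^{1/3}dr,\qquad \tau_p=\tau(\rho_p).$$
For active $p$, define
$$G_a(p)=\frac{b(p)+\ell(z_a-p)-n_a}{\sigma(z_a-p)},\qquad \theta_a(p)=\frac{s_a-s-(1-2\rho_p)(T_a-T)}{w(z-p)}.$$
The following probability does not depend on $q$:
$$\Phi_T(\varepsilon)=\mathbb P\big(\mathcal A(\tau_p,\theta_a(p))\le G_a(p)+\varepsilon\ \text{ for all active }p\text{ and all }a\big).$$
For $m=1$ we have $\theta_1=0$, so $\Phi_T$ involves only one Airy$_2$ process.

**Assumption 2.5.** For every $U$ there are a finite set $\mathcal F$ and a constant $C$, both independent of $T$, such that $\min_aG_a(p)\le U$ implies $\operatorname{dist}(\rho_p,\mathcal F)\le CT^{-1/3}$.

**Theorem 2.6.** *Let Assumption 2.4 hold, and suppose that either*

*(i) $q=0$ and $m=1$, or*

*(ii) $q\in[0,1)$ and $m$ are arbitrary, and Assumption 2.5 holds.*

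*Then for every $\varepsilon>0$ and all large $T$,*
$$\Phi_T(-\varepsilon)-\varepsilon\ \le\ \mathbb P\big(x^f_{n_a}(T_a)>s_a\ \forall a\le m\big)\ \le\ \Phi_T(\varepsilon)+\varepsilon .$$

Since the sequence is arbitrary, case (i) is uniform over all data satisfying Assumption 2.4.

**Remark 2.7.** Assumption 2.4 says that the observation is not governed by a characteristic of density $0$ or $1$. Some such condition is necessary. For example, a TASEP particle moving freely into a macroscopic gap has Gaussian fluctuations.

Assumption 2.5 is void when $\min G_a(p)\to\infty$. We need it only because [ACH24a, Theorem 2.8] is stated for a fixed velocity. That theorem along convergent sequences of velocities would remove the assumption with no other change, but we do not prove this extension.

## 3 Sharp and flat contacts

Both corollaries below hold for every $q\in[0,1)$. They are proved in Section 5.2.

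**Corollary 3.1.** *Let Assumption 2.4 hold, and fix distinct $\rho_1,\dots,\rho_k\in(0,1)$. Suppose that for some $\kappa>3/4$, all $a$ and all active $p$,*
$$G_a(p)\ge\Big(\kappa\log\big(2+\min_i|\tau_p-\tau(\rho_i)|\big)\Big)^{2/3}-C.\tag{3.1}$$
*Suppose also that, for all $i$ and $a$:*

- *the sets $\{(\tau_p-\tau(\rho_i),y):p\text{ active},\ y\ge G_a(p)\}$ converge in the Kuratowski sense to the epigraph of a function $g_{i,a}:\mathbb R\to\mathbb R\cup\{+\infty\}$;*
- *$\theta_a(p)\to\theta_{i,a}$ whenever $\tau_p-\tau(\rho_i)$ and $G_a(p)$ stay bounded.*

*Then*
$$\lim_{T\to\infty}\mathbb P\big(x^f_{n_a}(T_a)>s_a\ \forall a\big)=\prod_{i=1}^k\mathbb P\big(\mathcal A(\xi,\theta_{i,a})\le g_{i,a}(\xi)\ \ \forall \xi\in\mathbb R,\ \forall a\big).$$

The two convergence hypotheses always hold along a subsequence. The threshold in (3.1) matches the growth $(\frac34\log L)^{2/3}$ of the maximum of $\mathcal A_2$ on $[0,L]$, see [Pu23].

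To compute the barriers, take a source $p=(y,T-t)$ with $n'=n-b(p)>0$. Put $\Delta_p=y+t-2\sqrt{n't}-s$. If $\rho_p\in(0,1)$, then
$$\rho_p=\sqrt{n'/t}+\frac{\Delta_p}{2t},\qquad \Gamma(p)=\sqrt{n'/t}\,\Delta_p+\frac{\Delta_p^2}{4t}.\tag{3.2}$$

**Example 3.2.** Take $n=\lfloor\alpha T\rfloor$, $s=\lfloor\xi T-ST^{1/3}\rfloor$, a half-$d$-periodic initial condition, and a wall satisfying [Ger24, Assumption 2.4]. We use the notation of that assumption. Near its $i$-th contact time,
$$\Delta_p=(c_1^ig_T^i(\tau)+S)T^{1/3}+O(1+|\tau|^3).$$
By (3.2), this gives the density $\sqrt{\alpha/\alpha_i}$. The barrier is the lower semicontinuous envelope of $g_i+S/c_1^i$.

At the boundary of the region affected by the wall, the initial condition contributes at the density $\min(1/d,\sqrt\alpha)$. If this differs from the densities of the wall, it gives an independent factor. Otherwise the two barriers act on the same Airy$_2$ process. So the decoupling and interpolation laws of [Ger24, Section 3] hold for ASEP.

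**Corollary 3.3.** *Take the step initial condition, $n=\lfloor\alpha T\rfloor$ with $\alpha\in(0,1)$, and $f(r)=\lfloor TF(r/T)\rfloor$. Here $F$ is continuous and non-decreasing with $F(0)=0$. Suppose that*
$$\Lambda(\beta)=F(1-\beta)+\beta-2\sqrt{\alpha\beta},\qquad\beta\in[\alpha,1],$$
*has a unique minimiser $\beta_0\in(\alpha,1)$, and that $\Lambda(\beta)-\Lambda(\beta_0)\asymp|\beta-\beta_0|^\gamma$ for some $\gamma>2$. Put $\rho_0=\sqrt{\alpha/\beta_0}$ and $c_1=\beta_0^{1/3}\rho_0^{-1/3}(1-\rho_0)^{2/3}$. Then*
$$\frac{x_n^f(T)-\Lambda(\beta_0)T}{c_1T^{1/3}}+\Big(\frac{\gamma-2}{4\gamma}\log T\Big)^{2/3}\longrightarrow0\quad\text{in probability.}$$

## 4 Proofs of the finite-time results

### 4.1 The identity

*Proof of Theorem 2.1.* Let $\mathcal L$ be the generator of ASEP without wall, and $\mathcal L^*$ that of $\mathbf y$. We first show $\mathcal LD=\mathcal L^*D$. Both sides are continuous in $q$, so we may assume $q>0$.

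Put $Q(x)=q^{h(x)}$ and $F(\mathbf y)=\prod_i(1-q^{1-i}Q(y_i))$ for $\mathbf y\in\mathbb Z^n$. For strictly decreasing $\mathbf y$, the sequence $h(y_i)-i+1$ starts non-negative and decreases by at most one per step. It therefore hits zero before becoming negative, so $F(\mathbf y)=D(h;\mathbf y)$.

With $\eta_x=h(x-1)-h(x)$, a direct computation gives
$$\mathcal LQ(x)=Q(x)(\eta_{x+1}-\eta_x)=R\big(Q(x-1)-Q(x)\big)+qR\big(Q(x+1)-Q(x)\big).$$
A jump changes $h$ at only one site. Hence $\mathcal LF$ is the generator of $n$ independent walks applied to $F$.

This differs from $\mathcal L^*F$ by the terms for forbidden jumps, which occur when $(y_i,y_{i+1})=(x+1,x)$. Put $a=q^{1-i}Q(x+1)$ and $b=q^{1-i}Q(x)$. Up to a common factor, the two forbidden jumps contribute
$$(a-b)(1-b/q)+(1-a)(b-a)=(a-b)(a-b/q).$$
This vanishes because $b\in\{a,qa\}$.

Now let $U(t,\mathbf y)=\mathbb ED(h^f_t;\mathbf y)$, and consider a time interval on which $f$ equals a constant $f_0$. If $y_1\ge f_0$, then $h_t^f(y_1)=0$ and $U=0$. If $y_1<f_0$, the suppressed jumps do not affect $D$, so $\partial_tU=\mathcal L^*U$. The operator $\mathcal L^*$ is bounded. Thus $U$ evolves by the semigroup of $\mathbf y$ killed on $\{y_1\ge f_0\}$.

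The function $U$ is continuous in $t$, and $f$ has finitely many jumps in $[0,T]$. Composing the killed semigroups gives (2.1). The endpoints of the intervals do not matter, because $\mathbf y$ almost surely does not jump at these deterministic times. ∎

### 4.2 The pathwise formula

A *height function* is a map $h:\mathbb Z\to\mathbb Z$ with increments in $\{0,-1\}$. A right ring at $x$ sets $h(x)$ to $\min(h(x-1),h(x+1)+1)$. A left ring sets it to $\max(h(x-1)-1,h(x+1))$. These updates are monotone and commute with adding constants.

A process with wall ignores the rings at $x\ge f(t)$. We call a process without wall *free*.

**Lemma 4.1.** *Let $A,B,E$ be height processes on $[0,T]$ with the same clocks, where $A$ is free. Either $B$ and $E$ are both free, or both obey a wall $f$ until a deterministic time and are free afterwards. In the second case, assume $A_0\ge0$ and $B_0=0$ on $[f(0),\infty)$.*

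*Suppose $B_0-A_0$ is non-increasing and $E_0=\min(A_0,B_0)$. Then for $J\in\mathbb N$,*
$$\mathbb P\big(E_t\ge\min(A_t,B_t)-J\ \ \forall t\le T\big)\ge1-C(q)\,Tq^J.$$

*Proof.* Put $d=B-A$. After a ring at $x$ used by both processes, $d(x)$ lies between $d(x-1)$ and $d(x+1)$. At a ring ignored by $B$, we have $B(x)=0\le A(x)$ both before and after. Hence $d_+$ is non-increasing in $x$ at all times.

Let $E'$ follow the dynamics of $B$, started from $\min(A_0+J,B_0)$. Then $E\ge E'-J$. Also $E'_0=B_0-\phi_0(d_0)$, where $\phi_0(k)=(k-J)_+$.

For $k\ge1$, call a ring at $x$ a *$k$-ring* if $d(x-1)=k+1$ and $d(x+1)=k-1$. At such a ring, $B$ has particles at $x$ and $x+1$, and $A$ has none. So neither process changes, and $x$ is the only site where $d=k$.

We define a function $\phi_t$ with increments in $\{0,1\}$ as follows. A right $k$-ring sets $\phi(k)$ to the smallest value compatible with $\phi(k\pm1)$. A left $k$-ring sets it to the largest. We claim that
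$$E'_t=B_t-\phi_t(d_t)\tag{4.1}$$
until the first time that $\phi_t(1)>0$. There are three kinds of rings to check.

- At a $k$-ring, the update of $\phi(k)$ is exactly the update of $E'(x)$.
- At an ignored ring, $B$ and $E'$ do not change, and $\phi(d(x))=0$ before and after.
- At any other ring, $\phi$ is affine between $d(x-1)$ and $d(x+1)$. Indeed, either these values differ by at most one, or both are at most $1$. So at $x\pm1$, the function $E'$ agrees with one vertical shift of $A$ or of $B$. After the ring it agrees with that shift at $x$ too, which preserves (4.1).

If $\phi_t(1)=0$, then $\phi_t(k)\le k_+$, and (4.1) gives $E'_t\ge\min(A_t,B_t)$. It remains to bound the probability that $\phi(1)$ ever becomes positive.

Condition on $A$, $B$ and the times and levels of all $k$-rings. The directions of these rings do not affect $A$ or $B$. They therefore remain independent, each being left with probability $q/(1+q)$. Bonds that never ring split the updates into finite blocks, so the chain $\phi$ is well defined.

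The region between $\phi_0$ and $\phi$ is a Young diagram. Each update is a monotone heat-bath step for the measure $\mu(\lambda)\propto q^{|\lambda|}$ on partitions. The chain starts from the empty partition, so it is dominated by $\mu$ after every update.

The event $\phi(1)>0$ means that some part is at least $J$. Its $\mu$-probability is at most $\sum_{j\ge J}q^j$. The event can first occur only at a $1$-ring, and the expected number of $1$-rings is at most $(1+q)RT$. A union bound finishes the proof. ∎

*Proof of Theorem 2.3.* Every height function satisfies $h(x)\le h(y)+(y-x)_+$. At the time of a source $p=(y,r)$ we therefore have $h^f\le b(p)+(y-\cdot)_+$. This order persists, because $h^f(x)=0$ at every ignored ring. Hence $h^f\le V$.

For the lower bound, put $W_j=j+(x^0_{j+1}-\cdot)_+$ for $j<N$, and $W_N\equiv N$. Then $\min_{j\le N}W_j=\min(h_0^f,N)$. Take $J=\lceil C\log M\rceil$.

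*Initial sources.* To an interval $I\subset\{0,\dots,N\}$, attach the free process started from $\min_{j\in I}W_j$. Split $I$ into two halves. Let $B$ belong to the half with the smaller indices and $A$ to the other half. Every site initially occupied in $A$ is occupied in $B$, so Lemma 4.1 applies.

*Wall sources.* To an interval $\{i,\dots,j\}\subset\{0,\dots,\lfloor T\rfloor\}$, attach the process started at time $i$ from $(f(i)-\cdot)_+$. It obeys the wall until time $j+1$ and is free afterwards.

Call this process $E$. Let $A$ and $B$ belong to $\{i,\dots,k-1\}$ and $\{k,\dots,j\}$. Then $E=A$ until time $k$. At that time $A\le B$ and $B-A$ is non-increasing, so Lemma 4.1 applies from time $k$ on.

For a singleton $\{r\}$, the process lies at most $P_r$ below the free step process from $(f(r),r)$. Here $P_r$ counts the right rings at bond $f(t)$ for $t\in[r,r+1]$. Indeed, no other ring increases the maximal difference. The variable $P_r$ is Poisson with mean $R$.

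*Merging.* Halve both index sets recursively. Then apply Lemma 4.1 once more, with $A$ the full initial block and $B$ the full wall block. The resulting $E$ is the process with wall started from $\min(h_0^f,N)$, so $E\le h^f$.

We have used the lemma $O(M)$ times, in a tree of depth $O(\log M)$. For large $C$, with probability at least $1-M^{-10}$ all applications succeed and all $P_r\le J$. The total loss is then $O(J\log M)$. ∎

## 5 Proofs of the large-time asymptotics

From now on we write
$$\chi(p;z')=\frac{\ell(z'-p)-H(p;z')}{\sigma(z'-p)},\qquad\Psi(u)=e^{-\frac43u^{3/2}}.$$
For $u,\eta>0$, convexity gives
$$\Psi(u+\eta)\le e^{-2\eta\sqrt u}\,\Psi(u).\tag{5.1}$$
Constants may depend on $q,\delta,K,m$. We use the lemmas of Section 6, with a smaller $\delta$ and a larger $K$ where needed.

### 5.1 Proof of Theorem 2.6

**Step 1: reduction to active sources.** Put
$$P_T(\varepsilon)=\mathbb P\big(\chi(p;z_a)\le G_a(p)+\varepsilon\ \text{ for all active }p\text{ and all }a\big).$$
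Note that $\chi(p;z_a)\le G_a(p)$ is equivalent to $b(p)+H(p;z_a)\ge n_a$.

Sources with $b(p)\ge n+\delta T$ play no role, and there are $O(T)$ others. With probability tending to one, all of these that are not later than $z_a$ satisfy $H(p;z_a)\ge\ell(z_a-p)-\delta T/2$. To see this, write $z_a-p=(x,t)$. If $t/T$ or $1-|x|/t$ is below a small constant, the claim follows from $H\ge(-x)_+$. Otherwise it follows from Lemma A.1(a).

Since $\ell$ is Lipschitz, every inactive source then satisfies $b(p)+H(p;z_a)\ge n_a+\delta T/4$. Theorem 2.3 with $N=\lceil2T/\delta\rceil$ gives
$$P_T(-\varepsilon)-o(1)\le\mathbb P\big(x^f_{n_a}(T_a)>s_a\ \forall a\big)\le P_T(0)$$
for every $\varepsilon>0$. It therefore suffices to show, for all $\varepsilon\in\mathbb R$ and $\eta>0$, that
$$\limsup\big(P_T(\varepsilon-2\eta)-\Phi_T(\varepsilon+2\eta)\big)\le0,\qquad\limsup\big(\Phi_T(\varepsilon-2\eta)-P_T(\varepsilon+2\eta)\big)\le0.\tag{5.2}$$
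Suppose instead that one of these differences exceeds some $c_0>0$ along a subsequence. We pass to further subsequences freely.

**Step 2: windows.** If $\min G_a(p)\to-\infty$, all the probabilities in (5.2) tend to zero. So we may assume $G_a(p)\ge-C$.

By one-point tail bounds and a union bound, we may discard all sources with $\min_aG_a(p)>T^{1/3}$. The remaining ones have $\Gamma(p)=O(T^{2/3})$.

For a wall source, this says $\rho_p^2t_p=n+O(T^{2/3})$, where $t_p\le T$. For an initial source, it gives $\rho_p^2T\le n+O(T^{2/3})$, where $t_p=T$. In both cases
$$t_p=t_*(\rho_p)+O(T^{2/3}).\tag{5.3}$$

*Window $j$* consists of the remaining sources with $\tau_p\in[j,j+1)$. We have $\tau'\asymp T^{1/3}$ on $[\delta,1-\delta]$, so there are $O(T^{1/3})$ non-empty windows. By (5.3), each has diameter $O(T^{2/3})$. Let $g_j$ be the minimum of $G_a(p)+\varepsilon$ over window $j$ and all $a$. Put $N_T(u)=\#\{j:g_j\le u\}$.

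**Step 3: many low windows.** Suppose that along a subsequence there are $u=u_T\to\infty$ with $N_T(u)\ge u^6/\Psi(u)$. At least a fraction $1/m$ of these windows attain their minimum at the same index $a$. Among those, keep every $\lceil Cu^3\rceil$-th window.

This gives at least $u^2/\Psi(u)$ sources with $G_a(p)+\varepsilon\le u$, separated as required in Lemma 6.3 and Corollary 6.6(b). Those results show that $P_T(\varepsilon-2\eta)\to0$ and $\Phi_T(\varepsilon-2\eta)\to0$, a contradiction.

**Step 4: few low windows.** Otherwise there is $u_0$ such that $N_T(u)\le u^6/\Psi(u)$ for all $u\ge u_0$ and all $T$.

Consider the probability that some window with $g_j>U$ violates the barrier $G_a+\varepsilon+2\eta$. By Lemma 6.2 and Corollary 6.6(a), in either model it is at most
$$C\sum_{i:\,(i+1)\eta>U}N_T((i+1)\eta)\,\big((i+2)\eta\big)^3\,\Psi((i+2)\eta)+CT^{1/3-2/5}.$$
By (5.1), we can fix $U$ so that this is below $c_0/4$ for large $T$.

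Only boundedly many windows have $g_j\le U$. Along a subsequence, they form clusters $i=1,\dots,k$ of bounded $\tau$-diameter whose mutual distances diverge. Choose $\rho_i$ with $\tau(\rho_i)$ at bounded distance from cluster $i$. In case (ii), Assumption 2.5 lets us take $\rho_i$ independent of $T$.

Apply Lemma 6.5 with $t_i=t_*(\rho_i)$. In its notation, $\tau'(\rho_i)=2t_i/w_i$ and $\pi_i(p)=2t_p(\rho_p-\rho_i)/w_i$. By (5.3), uniformly on cluster $i$,
$$\pi_i(p)=\tau_p-\tau(\rho_i)+o(1),\qquad\pi_i(z_a)=\theta_a(p)+o(1).$$

The fields $X_i$ of Lemma 6.5 converge to independent copies of $\mathcal A$. By Corollary 6.6(c), so do the fields $\mathcal A(\tau(\rho_i)+\cdot,\cdot)$. We can therefore couple the two models so that
$$\chi(p;z_a)-\mathcal A(\tau_p,\theta_a(p))\to0$$
in probability, uniformly over the clusters. Both differences in (5.2) are then at most $c_0/4+o(1)$, a contradiction. ∎

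### 5.2 Proofs of the corollaries

*Proof of Corollary 3.1.* Condition (3.1) implies Assumption 2.5. By Corollary 6.6(a), the sources with $\min_i|\tau_p-\tau(\rho_i)|>L$ change $\Phi_T(\varepsilon)$ by at most $C\sum_{j\ge L}j^{-1-c}$. Here we used $4\kappa/3>1$.

On the remaining bounded intervals, apply Corollary 6.6(c), the Skorokhod representation and the convergence of the epigraphs. Then let $L\to\infty$. This shows that $\Phi_T$ converges weakly to the distribution function of
$$\max_{i,a}\ \sup_\xi\big(\mathcal A^{(i)}(\xi,\theta_{i,a})-g_{i,a}(\xi)\big),$$
where the $\mathcal A^{(i)}$ are independent copies of $\mathcal A$.

It remains to see that this variable has no atom in $\mathbb R$. By (3.1) and Borel–Cantelli, each supremum is almost surely a supremum over some compact interval. By the Brownian Gibbs property [CH14], $\mathcal A_2(\xi)-\xi^2$ is conditionally absolutely continuous with respect to a Brownian bridge on any larger interval. That bridge is quasi-invariant under smooth shifts that are constant on the smaller interval, which rules out atoms. Theorem 2.6 now gives the claim. ∎

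*Proof of Corollary 3.3.* Put $u_T=(\frac{\gamma-2}{4\gamma}\log T)^{2/3}$ and $W=1/\Psi(u_T)=T^{(\gamma-2)/(3\gamma)}$. Take $s=\lfloor\Lambda(\beta_0)T-c_1uT^{1/3}\rfloor$ with $u=u_T\pm4\varepsilon$.

For small $\delta$, the initial sources are inactive because $\Lambda(1)>\Lambda(\beta_0)$. Wall sources with $t_p\le\alpha T$ are inactive because $\Lambda(\alpha)>\Lambda(\beta_0)$. By (3.2), all active sources have $t_p/T$ close to $\beta_0$, and Assumption 2.4 holds.

Put $r_p=T^{1/3}|t_p/T-\beta_0|$. If $r_p\le W\log T$, then (3.2) gives
$$u+c(r_p/W)^\gamma-o(1)\le G_1(p)\le u+C(r_p/W)^\gamma+o(1).$$
In this range, $|\tau_p-\tau(\rho_0)|$ is comparable to $r_p$, up to an error $o(1)$. The other active sources have $G_1(p)\ge c\log^2T$ and are negligible. In particular, Assumption 2.5 is void.

For $u=u_T+4\varepsilon$, Corollary 6.6(a) and (5.1) give
$$1-\Phi_T(-\varepsilon)\le CWu_T^3\Psi(u_T+2\varepsilon)+o(1)\to0.$$

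For $u=u_T-4\varepsilon$, at least $c_\varepsilon W$ unit intervals of $\tau$ contain a source with $G_1(p)\le u_T-3\varepsilon$. By (5.1), $W\Psi(u_T-\varepsilon)$ grows faster than every power of $u_T$. Corollary 6.6(b) at level $u_T-\varepsilon$ therefore gives $\Phi_T(\varepsilon)\to0$.

By Theorem 2.6, $\mathbb P(x_n^f(T)>s)$ tends to $1$ in the first case and to $0$ in the second. ∎

## 6 Localisation and further auxiliary results

This section concerns only processes without wall. Put
$$e_\rho=(1-2\rho,1),\qquad\ell_\rho(x,t)=\rho(1-\rho)t-\rho x,\qquad H_\rho(p;p')=H(p;p')-\ell_\rho(p'-p).$$
For $|x|\le t$,
$$\ell(x,t)-\ell_\rho(x,t)=\frac{(x-(1-2\rho)t)^2}{4t}.\tag{6.1}$$
Monotonicity and the bound $h(x)\le h(y)+(y-x)_+$ give, for points ordered in time,
$$H_\rho(p;p'')\le H_\rho(p;p')+H_\rho(p';p'').\tag{6.2}$$

We also use an elementary fact familiar from slow decorrelation:

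(∗) If $X_T\le Y_T+o_{\mathbb P}(1)$ and both converge to the same law, then $X_T-Y_T\to0$ in probability.

Finally, [ACH24a, Theorem 2.8] reads as follows in our normalisation. For fixed $q$ and $\rho\in(0,1)$, with $w=w(te_\rho)$, as $t\to\infty$,
$$-H_\rho\big((\xi w,0);\,te_\rho+(\zeta w,0)\big)\big/\sigma(te_\rho)\ \Rightarrow\ \mathcal S(\xi,\zeta),\tag{6.3}$$
uniformly on compact sets.

**Lemma 6.1 (localisation).** *Let $p'=p+te_\rho$, with $\rho\in[\delta,1-\delta]$, and let $1\le\varkappa\le\delta t^{1/3}$. Let $\mathcal R$ be the corridor of points within horizontal distance $\varkappa t^{2/3}$ of the segment $[p,p']$. Let $H'$ be built from a second family of clocks that has the same law and agrees with the first on $\mathcal R$. Then*
$$\mathbb P\big(|H(p;p')-H'(p;p')|>\log^2t\big)\le Ce^{-c\varkappa^2}+Ct^{-10}.$$

*Proof.* We may assume that $t$ is large. We first show that, for every point $o$ and $u\ge1$,
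$$\mathbb P\Big(\sup_{0\le r\le r'\le t}H_\rho(o+re_\rho;o+r'e_\rho)>Cut^{1/3}\Big)\le Ce^{-cu}.\tag{6.4}$$

Consider the dyadic intervals of length $2^{-j}t\ge1$. By Lemma A.1(a), each has $H_\rho\le u2^{-j/6}t^{1/3}$, except with total probability $C\sum_j2^je^{-cu2^{j/6}}\le Ce^{-cu}$.

Any interval $[r,r']$ is a union of at most two dyadic intervals per level and two remainders of length at most $2$. A remainder contributes at most a constant plus the number of rings in a bounded box. The largest of these $O(t)$ Poisson variables exceeds $ut^{1/3}$ with probability at most $Ce^{-cu}$. Now (6.2) gives (6.4).

Put $p_\pm=p\pm(\varkappa t^{2/3},0)$, $p'_\pm=p_\pm+te_\rho$ and $\Delta=\varkappa^2t^{1/3}/4$. By (6.1), (6.4) and Lemma A.1(a), the following hold with probability at least $1-Ce^{-c\varkappa^2}$:

- $H'_\rho(p;p'_\pm)\ge3\Delta/4$, $\ H_\rho(p_\pm;p')\ge\Delta/2$, and $H_\rho(p;p')\le\Delta/4$;
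- $H_\rho$ and $H'_\rho$ are at most $\Delta/4$ between any two points on the same lateral side of $\mathcal R$.

Take the step at $p$ and the steps at $p_\pm$, the latter raised by $\lfloor\ell_\rho(p_\pm-p)\rfloor$. Let $g$ be the evolution of the minimum of these three functions under the first family of clocks. At a point $o$ on a lateral side,
$$g(o)\le\ell_\rho(o-p)+\Delta/4,\qquad H'(p;o)\ge H'(p;p'_\pm)-H'(o;p'_\pm)\ge\ell_\rho(o-p)+\Delta/2.$$
So $g\le H'(p;\cdot)$ within distance $2$ of the lateral sides, and also at the initial time. The clocks agree inside $\mathcal R$, so monotonicity gives $g(p')\le H'(p;p')$.

At $p'$, the smallest of the three evolved steps is $H(p;p')$. Two applications of Lemma 4.1 give $g(p')\ge H(p;p')-\log^2t$, except with probability $Ct^{-10}$. Exchanging the two families of clocks proves the other inequality. ∎

We use Lemma 6.1 as follows. Given disjoint regions, build one family of clocks for each region by keeping the clocks inside it and resampling all others independently. These families are independent.

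Fix $z=(s,T)$ with $T$ large. Call a pair $(p,z')$ *admissible* if $|z'-z|\le KT^{2/3}$, and $z'-p$ has duration in $[\delta T,2T]$ and density in $[\delta,1-\delta]$. The next proof extends the endpoints of a pair, a device used for last passage percolation in [BSS14].

**Lemma 6.2 (one window).** *Consider finitely many admissible pairs. Suppose their starting points have diameter at most $KT^{2/3}$, and their endpoints share one time coordinate. Then for $u\ge1$,*
$$\mathbb P\big(\max\chi(p;z')>u\big)\le Cu^3\Psi(u)+CT^{-2/5}.$$

*Proof.* We may assume $u_0\le u\le\log T$. Put $\lambda=u^{-3/2}$. Split the pairs into $Cu^3$ classes, in each of which the starting points and the endpoints have diameter at most $(\lambda T)^{2/3}$.

Fix a class and a pair $(p_0,z_0)$ in it, with density $\rho$. Put $o=p_0-\lambda Te_\rho$ and $o'=z_0+\lambda Te_\rho$.

Order the class by decreasing starting time. Let $(p^*,z^*)$ be the first pair with $\chi>u$, if there is one. The event $(p^*,z^*)=(p,z')$ depends only on rings between the times of $p$ and $z'$. It is thus independent of $H(o;p)$ and $H(z';o')$.

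By (6.1) and Lemma A.1(a), with conditional probability at least $1/2$,
$$H_\rho(o;p^*)+H_\rho(z^*;o')\le C(\lambda T)^{1/3}.$$
Also $\sigma(o'-o)=(1+O(\lambda))\,\sigma(z^*-p^*)$. On this event, (6.1) and (6.2) give
$$\chi(o;o')>u-Cu\lambda-C\lambda^{1/3}\ge u-Cu^{-1/2}.$$
By Lemma A.1(c), the class contributes at most $C\Psi(u)+CT^{-1/2}$. Summing over the classes proves the lemma. ∎

**Lemma 6.3 (many windows).** *Let $u\ge u_0$. Consider at least $u^2/\Psi(u)$ admissible pairs whose densities differ pairwise by at least $u^3T^{-1/3}$. Then*
$$\mathbb P\big(\max\chi(p;z')\le u-Cu^{-1/4}\big)\le Ce^{-cu^{1/4}}+CT^{-1}.$$

*Proof.* Keep exactly $k=\lceil u^2/\Psi(u)\rceil$ pairs $(p_i,z'_i)$, with densities $\rho_i$. The separation forces $k\le T^{1/3}$, and hence $u\le\log T$.

Put $\lambda=u^{-3/2}$, and let $o_i$ be the point of $[p_i,z'_i]$ at time $T-\lambda T$. The segments $[p_i,o_i]$ are at horizontal distance at least $(2u^{3/2}-C)T^{2/3}$ from each other. Their corridors with $\varkappa=u$ are therefore disjoint.

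Lemma 6.1 gives independent variables $\chi_i'$ with the laws of $\chi(p_i;o_i)$. They satisfy $\max_i|\chi'_i-\chi(p_i;o_i)|\le T^{-1/4}$, except with probability $Ck(e^{-cu^2}+T^{-10})$. By Lemma A.1(c),
$$\mathbb P(\max_i\chi'_i\le u)\le\exp\big(-cku^{-3/2}\Psi(u)+CkT^{-1/2}\big)\le Ce^{-c\sqrt u}.$$

Outside these events, there is a first index $i$ with $\chi(p_i;o_i)>u-T^{-1/4}$. It is determined by the rings before time $T-\lambda T$. Hence $H_{\rho_i}(o_i;z'_i)\le u^{1/4}(\lambda T)^{1/3}$, except with conditional probability $Ce^{-cu^{1/4}}$. Then (6.2) gives $\chi(p_i;z'_i)>u-Cu^{-1/4}$. ∎

**Lemma 6.4 (decoupling).** *Divide a fixed number of admissible pairs into groups. Suppose that densities in different groups differ by at least $M_TT^{-1/3}$, where $M_T\to\infty$. Then the groups are independent in every subsequential limit law of the variables $\chi(p;z')$.*

*Proof.* Cut each segment $[p,z']$ at its point $o$ with time $T-M_T^{-1/2}T$. By (6.2) and Lemma A.1(a), $\chi(p;o)\le\chi(p;z')+o_{\mathbb P}(1)$. By Lemma A.1(b) and (∗), the difference tends to zero in probability.

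Shortened segments from different groups are at distance at least $(2M_T^{1/2}-C)T^{2/3}$. Apply Lemma 6.1 with $\varkappa=M_T^{1/4}$, using the union of the corridors of each group as one region. ∎

**Lemma 6.5 (local limits).** *For $i\le k$, let $t_i\in[\delta T,T]$ and $\rho_i\in[\delta,1-\delta]$, with $T^{1/3}|\rho_i-\rho_j|\to\infty$ for $i\ne j$. Put*
$$p_i=z-t_ie_{\rho_i},\qquad w_i=w(t_ie_{\rho_i}),\qquad\pi_i(y,r)=\frac{y-s-(1-2\rho_i)(r-T)}{w_i}.$$
*Suppose the $\rho_i$ do not depend on $T$. Then there are fields $X_i$, converging jointly and locally uniformly in law to independent copies of $\mathcal A$, such that*
$$\chi(p;z')-X_i(\pi_i(p),\pi_i(z'))\to0\quad\text{in probability.}$$
*This holds uniformly over any deterministic family of at most $T^2$ pairs with $|p-p_i|,|z'-z|\le KT^{2/3}$.*

*For $q=0$ the $\rho_i$ may depend on $T$, provided we restrict to $z'=z$ and to $X_i(\cdot,0)$.*

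*Proof.* Fix $i$ and write $\rho=\rho_i$, $\sigma=\sigma(t_ie_\rho)$ and $\nu=T^{3/4}$. Define
$$S^\pm(\xi,\zeta)=-H_\rho\big(p_i\mp\nu e_\rho+(\xi w_i,0);\ z\pm\nu e_\rho+(\zeta w_i,0)\big)\big/\sigma .$$
Both fields converge in law to $\mathcal S$ by (6.3). For $q=0$ and varying densities, use Lemma A.2 instead.

Put $\xi=\pi_i(p)$ and $\zeta=\pi_i(z')$. The point $p$ lies between the two starting points above, on a line of direction $e_\rho$. Likewise, $z'$ lies between the two endpoints. The four connecting pieces have duration of order $\nu$. By Lemma A.1(a) and a union bound, with probability tending to one they all satisfy $H_\rho\le\nu^{1/3}\log^2T=o(\sigma)$. Thus (6.2) gives, uniformly,
$$S^-(\xi,\zeta)-o(1)\le-H_\rho(p;z')/\sigma\le S^+(\xi,\zeta)+o(1).$$

By (∗), $S^+-S^-\to0$ in probability at each fixed point. By tightness, the convergence is locally uniform. In view of (6.1), the field $X_i=S^++(\xi-\zeta)^2$ gives the claimed approximation. Lemma 6.4 gives independence in the limit. ∎

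**Corollary 6.6.** *The field $\mathcal A$ has the following properties.*

*(a) For $u\ge1$, $\ \mathbb P(\sup_{[0,1]\times[-K,K]}\mathcal A>u)\le Cu^3\Psi(u)$.*

*(b) Let $u\ge u_0$. Take at least $u^2/\Psi(u)$ points $(\xi_j,\zeta_j)$ with $|\zeta_j|\le K$ and $|\xi_i-\xi_j|\ge2u^3$ for $i\neq j$. Then $\mathbb P(\max_j\mathcal A(\xi_j,\zeta_j)\le u-Cu^{-1/4})\le Ce^{-cu^{1/4}}$.*

*(c) If the mutual distances of $\xi_1,\dots,\xi_k$ diverge, then the fields $\mathcal A(\xi_i+\cdot,\cdot)$ converge jointly to independent copies of $\mathcal A$.*

*Proof.* Use (6.3) with $\rho=1/2$. Any finite family $\mathcal A(\xi_j,\zeta_j)$ is the limit in law of $\chi((\xi_jw,0);(\zeta_jw,T))$. These pairs are admissible for large $T$, and their densities are $\frac12+2^{-2/3}(\xi_j-\zeta_j)T^{-1/3}$. Letting $T\to\infty$ in Lemmas 6.2 and 6.3, and using the continuity of $\mathcal A$, gives (a) and (b).

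For (c), stationarity gives tightness and the marginal laws. Fix finitely many arguments. For the $l$-th member of the sequence, choose $T$ so large that the approximation above is within $1/l$ in Prokhorov distance. Then apply Lemma 6.4. ∎

## Appendix A: One-point estimates and varying densities

**Lemma A.1.** *Let $\chi=\chi(p;p')$, where $p'-p$ has duration $t\ge1$ and density in $[\delta,1-\delta]$. The following hold uniformly, for $u\ge1$.*

*(a) $\mathbb P(|\chi|\ge u)\le Ce^{-cu}$.*

*(b) $\chi\Rightarrow F_{\rm GUE}$ as $t\to\infty$.*

*(c) $cu^{-3/2}\Psi(u)-Ct^{-1/2}\le\mathbb P(\chi>u)\le C\Psi(u)+Ct^{-1/2}$.*

*Proof.* Bounded $t$ is handled by counting rings. Write $H^q=H(0;(x,t))$ for asymmetry $q$. By particle-hole symmetry, we may take $x\in\mathbb N_0$.

*Comparison with TASEP.* By [BO17, Theorem 10.2], there is a random set $Z\subset\mathbb N_0$, a discrete Laguerre ensemble, such that
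$$\mathbb E\prod_{i\ge0}\frac1{1+\zeta q^{H^q+i}}=\mathbb E\prod_{j\in Z}\frac1{1+\zeta q^j}\qquad(0<q<1,\ \zeta>0).$$
In our time normalisation, the law of $Z$ does not depend on $q$. Letting $q\to0$ with $\zeta=q^{1/2-N}$ shows that $\min Z$ has the law of $H^0$.

Now take $\zeta=q^{-N}$. Put $X=H^q$ on the left and $X=\min Z$ on the right. Each product lies between $\prod_{i\ge0}(1+q^{X-N+i})^{-1}$ and $(1+q^{X-N})^{-1}$. For $k\in\mathbb N_0$, it follows that
$$\mathbb P(H^q\ge N+k)\le\mathbb P(H^0\ge N-k)+\frac{2q^k}{1-q},\tag{A.1}$$
and likewise with $H^q$ and $H^0$ exchanged. One direction of this comparison is used in [ACG23].

For $q=0$, part (a) is standard [BF22, Proposition A.3]. Inequality (A.1), with $k$ a small multiple of $ut^{1/3}$, transfers it to all $q$.

*Sharp estimates.* Let $L(M,N)$ be the exponential last passage time, and put
$$\widehat L(M,N)=\frac{L(M,N)-(\sqrt M+\sqrt N)^2}{(\sqrt M+\sqrt N)^{4/3}(MN)^{-1/6}}.$$
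For $|u|\le\log^2 t$ and $N=\lceil\ell(x,t)-u\sigma(x,t)\rceil$, Taylor expansion gives, for TASEP,
$$\{\chi\le u\}=\{L(N+x,N)\le t\}=\big\{\widehat L(N+x,N)\le u+O((1+u^2)t^{-1/3})\big\}.\tag{A.2}$$

The variable $L(M,N)$ has the law of the largest eigenvalue of a complex Wishart matrix [Jo00]. By [EK06, Theorem 2], its normalised distribution function is within $O(N^{-2/3})$ of $F_{\rm GUE}$ on each half-line $[u_1,\infty)$, whenever $M/N$ converges in $(0,\infty)$. The centring there differs from ours by $O(1)$, and the scale by a factor $1+O(1/N)$.

Combine this with (A.2), with (A.1) for $k=\lceil C\log t\rceil$, and with compactness of the set of aspect ratios. For fixed $u_1\in\mathbb R$, large $t$ and $u_1\le u\le\log t$, we obtain
$$F_{\rm GUE}(u-t^{-1/4})-t^{-1/2}\le\mathbb P(\chi\le u)\le F_{\rm GUE}(u+t^{-1/4})+t^{-1/2}.$$
This gives (b). Since $1-F_{\rm GUE}(u)\sim\Psi(u)/(16\pi u^{3/2})$, it also gives (c) for $u\le\log t$. For larger $u$, the lower bound in (c) is trivial and the upper bound follows by monotonicity. ∎

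**Lemma A.2.** *For $q=0$ and $\zeta=0$, the convergence (6.3) holds with an arbitrary $\rho=\rho(t)\in[\delta,1-\delta]$.*

*Proof.* By colour-position symmetry in the form of [Ger24, Lemma 5.1], the processes $y\mapsto H((y,0);(x,t))$ and $y\mapsto H(0;(x-y,t))$ have the same law. It therefore suffices to show that $\chi(0;te_\rho-(\xi w,0))\Rightarrow\mathcal A_2(\xi)$.

Give a lattice point $(M,N)$ the coordinate
$$\xi=\frac{2t}w\Big(\frac{\sqrt N}{\sqrt M+\sqrt N}-\rho\Big).$$
The exponential case in [DNV23, Section 6] allows arbitrary sequences of aspect ratios. It states that along a row $N=(1+o(1))\rho^2t$, the process $\widehat L$, as a function of $\xi$, converges locally uniformly in law to $\mathcal A_2$. Let $Y^\pm$ be these processes for the rows $N=\lfloor\rho^2t\pm t^{3/4}\rfloor$.

Take a lattice point within $O(t^{2/3})$ of $((1-\rho)^2t,\rho^2t)$. Project it along its ray onto the two rows. The centring of $L$ is linear along rays. Superadditivity, together with Lemma A.1(a) and (A.2) for the short pieces, gives
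$$Y^-(\xi)-o_{\mathbb P}(1)\le\widehat L(M,N)\le Y^+(\xi)+o_{\mathbb P}(1),$$
uniformly over these points. By (∗) and tightness, $Y^+-Y^-\to0$ locally uniformly in probability.

For bounded $u$ and $\xi$, the lattice point in (A.2) is such a point, with coordinate $\xi+o(1)$. Hence $\chi(0;te_\rho-(\xi w,0))-Y^+(\xi)\to0$ locally uniformly in probability. ∎
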